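# Rigid principal bundles on elliptic Calabi–Yau threefolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spectral construction describes principal $G$-bundles on an elliptic fibration by a cameral cover of the base and a point of its distinguished Prym. We study this description on an elliptic Calabi–Yau threefold, for simple groups of every type and of rank at least two. The Prym of a very general cover is discrete, and we compute its rank. The rank jumps on a dense set of covers, and the new points give stable bundles with full holonomy and no infinitesimal deformations. Such bundles exist for all large instanton numbers (multiples of 4 in type $C$), in numbers growing at least like a high power of the instanton number. This confirms a prediction of Donagi and Wijnholt and extends it to the exceptional groups, including $E_8$.

## 1. Introduction

A heterotic compactification requires a stable bundle on a Calabi–Yau threefold $X$, and every first-order deformation of the bundle contributes a massless field. When $X$ is elliptic over a surface $S$, the main source of bundles is the spectral construction [1], [2]. It fibers the moduli space over a space of cameral covers of $S$, with distinguished Pryms as fibers. It does not say how large these Pryms are, and over a surface they jump. Donagi and Wijnholt [3] observed that a jump imposes as many equations as the cover has parameters, and predicted that the typical spectral bundle is rigid. We prove here that rigid bundles do occur, over a dense set of covers.

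Throughout, $X$ is a smooth complex projective threefold with $K_X=\mathcal O_X$ and $H^1(\mathcal O_X)=0$. The map $\pi:X\to S$ is an elliptic fibration with a section and non-constant $j$-invariant, over a smooth surface. We take $X$ to be a crepant resolution of its Weierstrass model
$$\bar X:\quad y^2=x^3+fx+g,\qquad f\in H^0(L^4),\quad g\in H^0(L^6),\quad L=K_S^{-1}.$$
The surface $S$ is then rational. Write $E_s$ for the fibers of $\bar X$, $D\subset S$ for the discriminant curve, and $F$ for the class of a fiber.

The group $G$ is simple, of adjoint type and rank $r\ge2$, with dual Coxeter number $h$. We put $c_2(P)=c_2(\operatorname{ad}P)/2h$. **If $G=E_8$, we assume that only finitely many $E_s$ are cuspidal.**

Fix a line bundle $\eta_0$ and a very ample line bundle $A$ on $S$, and let $\eta=\eta_0\otimes A^m$ with $m$ sufficiently large. The cameral covers $\tilde S_b$ of class $\eta$ are parametrized, with some redundancy, by a vector space $B$. They depend on $n\sim\frac12(\sum a_i^2)\,\eta^2$ effective parameters, where the $a_i$ are Looijenga's weights.

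**Theorem 1.** *There are a class $c_\eta\in H^4(X,\mathbf Q)$ and an integer $\nu>2n$ with the following property. Let $\Omega\subset B$ be non-empty and open in the classical topology. Then there is $c>0$ such that for every large integer $N$ (divisible by $4$ in type $C_r$), $X$ carries at least $cN^{\nu/2-1}$ pairwise non-isomorphic $G$-bundles $P$ for which:*

*(a) $H^i(X,\operatorname{ad}P)=0$ for all $i$;*

*(b) $P$ is stable for some polarization, and the holonomy of its Hermitian Yang–Mills connection is the whole compact form of $G$;*

*(c) $c_2(P)=c_\eta+NF$;*

*(d) the cameral cover of $P$ is $\tilde S_b$ for some $b\in\Omega$.*

Topological $E_8$-bundles on $X$ are classified by $c_2$. Suppose $\operatorname{Pic}X$ is generated by the section and $\operatorname{Pic}S$. Then the theorem shows that, up to torsion, any topological $E_8$-bundle acquires rigid stable holomorphic structures once we add to $c_2$ enough curves of class $A$ in the section, and then enough fibers.

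By contrast, the generic Prym is small.

**Theorem 2.** *For very general $b\in B$, the distinguished Prym of $\tilde S_b$ is finitely generated. Its rank is the Mordell–Weil rank of $X/S$, increased by one if $G$ is of type $A$.*

The idea can be seen in type $A$, where the cover may be replaced by a spectral surface $C\subset X$. The normal bundle of $C$ is $K_C$, so $\dim|C|=h^{2,0}(C)=n$. A class in $H^2(C,\mathbf Z)$ comes from a line bundle exactly where its $n$ periods vanish. If these equations are independent, the resulting bundle cannot move. So the problem is to prove independence.

Voisin [4] proved such independence for surfaces in a high multiple of an ample class. Spectral surfaces have fixed degree on the fibers, and for other groups the relevant Hodge structure is only one isotypic piece of the cohomology of a Galois cover. We therefore argue differently, in three steps:

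- an infinitesimal Torelli theorem for cameral covers, using a variant of the symmetrizer lemma [5];
- a computation of their monodromy, by Katz's method of moments [6];
- the Ax–Schanuel theorem of Bakker and Tsimerman [7], applied in the manner of Khelifa–Urbanik and Eterović–Scanlon [8].

The passage from independence to density is Green's argument in [9]. Particular rigid bundles, and the use of algebraic cycles on spectral covers to fix moduli, are discussed in [10]. I know of no earlier rigid bundle with holonomy $E_8$ on a Calabi–Yau threefold.

Section 2 concerns bundles on the fibers, and section 3 reduces the problem to Hodge theory. The three steps occupy sections 4, 5 and 6.

## 2. $G$-bundles on Weierstrass cubics

Let $T$ be a maximal torus, $W$ the Weyl group, and $\Lambda\subset\mathfrak t$ the coroot lattice, with short coroots of square $2$.

We use the parabolic construction of [2], [11], [12]. It starts from a certain long simple root $\alpha$ and the corresponding maximal parabolic $Q$. Its Lie algebra is $\mathfrak q=\mathfrak l\oplus\mathfrak u$, and $\mathfrak u=\bigoplus_{k>0}\mathfrak u_k$ is graded by the center $\mathbf C^*$ of the Levi factor. The universal Weierstrass cubic carries a standard bundle for the Levi factor. On each fiber it has degree $-\alpha^\vee$ and is assembled from stable vector bundles. Let $Z\to S$ be the stack of its fiberwise liftings to $Q$. We use the same letter for a representation and its associated bundle. Friedman and Morgan prove the following.

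**(F1)** Exclude the case where $G=E_8$ and $E_s$ is cuspidal. Then $H^0(E_s,\mathfrak u_k)=0$, and $Z_s$ is an affine space with weights $a_0=1,a_1,\dots,a_r$, the coroot integers. Their sum is $h$.

**(F2)** If $E_s$ is smooth, the non-zero points of $Z_s$ give semistable bundles, and $(Z_s\setminus0)/\mathbf C^*$ maps isomorphically to $(E_s\otimes\Lambda)/W$. If $E_s$ is singular, with the same exclusion, the bundles which become trivial on the normalization form a copy of the adjoint quotient $(\operatorname{Pic}^0E_s\otimes\Lambda)/W$.

**(F3)** For $G\ne E_8$, $Z$ is the vector bundle $V=\bigoplus L^{-d_i}$, with weight $a_i$ on $L^{-d_i}$. Here $d_0=0$ and the other $d_i$ are the degrees of the basic invariants.

The $d_i$ are distinct except in type $D_{2k}$, and there those of maximal weight are still distinct [13].

For $E_8$ we need a substitute for (F3). Over the $(f,g)$-plane, represent $R\pi_*\mathfrak u_k$ by a minimal graded complex $V'_k\to V_k$ of free modules. The filtration of $\mathfrak u$ makes $Z$ a tower of torsors under the stacks $[V_k/V'_k]$. Over an affine base with a torus action, such torsors are equivariantly trivial. By induction we get a smooth equivariant surjection $V=\bigoplus V_k\to Z$, whose relative tangent bundle is filtered by the $V'_k$. In the top weight, $\mathfrak u_6$ is a stable bundle of rank $5$ and degree $-1$, so $V'_6=0$ and $V_6$ is a line bundle. For the other groups put $V'_k=0$.

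Let $\mathcal M\subset[Z/\mathbf C^*]$ be the open substack where stabilizers are finite. Its fibers $\mathcal M_s$ are weighted projective stacks, apart from the excluded case. There is a tautological $G$-bundle $P$ on $\bar X\times_S\mathcal M$. Call a bundle on $E_s$ *generic* if it comes from a $T$-bundle of degree zero with no trivial root bundle.

**Lemma 2.1.** *The preimage of $\mathcal M$ in $V$ has complement of codimension at least $3$. The Kodaira–Spencer map $T_{\mathcal M/S}\to R^1\pi_*\operatorname{ad}P$ is an isomorphism.*

*Proof.* Since $r+1\ge3$, the first claim only requires that $\mathcal M_s\neq\emptyset$ at the finitely many cusps in type $E_8$. The stack of $Q$-bundles of degree $-\alpha^\vee$ on $E_s$ is smooth and connected. Those whose Levi bundle is a translate of the standard one form a non-empty open subset.

Those whose $G$-bundle is generic form another. To see that it is non-empty, write a general $SL_2$-bundle as an extension of $\mathcal O(o)$ by $\mathcal O(-o)$, where $o$ is the origin. Embed it by $\alpha$, and twist by a general bundle of degree zero for $(\ker\alpha)^0$.

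The two open sets meet, so after a translation some point of $Z_s$ is generic. It has no nilpotent endomorphisms, so $H^0(\mathfrak u)=0$. A non-zero element of $H^0(\mathfrak q)$ would then split the $Q$-bundle, and the split bundle has nilpotent endomorphisms. So the stabilizer is finite.

At any point of $\mathcal M$ we have $H^0(\mathfrak q)=0$, hence $H^1(\mathfrak g/\mathfrak u)=0$ by duality. Thus $H^1(\mathfrak u)\to H^1(\mathfrak g)$ is onto. This map factors through the $r$-dimensional tangent space of $\mathcal M_s$, while $h^1(\mathfrak g)\ge r$ by semicontinuity. ∎

So $\mathcal M$ is smooth over the stack of $G$-bundles on the fibers. By duality, the bundle of abelian Lie algebras $\mathfrak c=\pi_*\operatorname{ad}P$ is
$$\mathfrak c=T_{\mathcal M/S}^\vee\otimes K_S.\tag{1}$$
The $T$-reductions of the generic bundles form a $W$-cover of a dense open subset of $\mathcal M$. Let $p:\tilde{\mathcal M}\to\mathcal M$ be the normalization in this cover.

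Over $S\setminus D$ we have $\tilde{\mathcal M}=X\otimes\Lambda$. Indeed, any $r$ of the weights are coprime, so $\mathcal M$ agrees there with its coarse space in codimension one. By purity, the proper birational map $\tilde{\mathcal M}\to X\otimes\Lambda$ is étale, hence an isomorphism.

Over $D$ we reduce to $SL_2$. By [14], the non-split extensions $\mathcal E_x$ of $\mathcal O(o)$ by $\mathcal O(-o)$ are the regular semistable $SL_2$-bundles, and they are parametrized by the $x$-line. The algebra $\operatorname{End}\mathcal E_x$ is the ring of functions on the fiber of $E_s$ over $x$. The pullback of $\mathcal E_x$ to the normalization is non-trivial exactly when $x$ is the coordinate of the singular point.

Call a $G$-bundle *elementary* if, for some root $\beta$, it is induced from some $\mathcal E_x$ and a bundle of degree zero for $(\ker\beta)^0$, and $\mathfrak g/(\mathfrak t+\mathfrak{sl}_2)$ has no cohomology. Induction is étale at such a bundle. So near it $x$ is one of the fiber coordinates on $\mathcal M$, the branch divisor is $x^3+fx+g=0$, and $\tilde{\mathcal M}$ is locally a disjoint union of copies of $\bar X\times\mathbf C^{r-1}$.

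**Lemma 2.2.** *After removing from $\mathcal M$ a closed subset of codimension at least $3$ lying over $D$, all points over $D$ are elementary, and $\tilde{\mathcal M}$ is locally either smooth or the product of a Du Val singularity with $\mathbf C^r$. Moreover*
$$\mathfrak c=(p_*\mathcal O\otimes\mathfrak t)^W.\tag{2}$$

*Proof.* On a singular cubic, the bundles that are trivial on the normalization form the stack $[G/G]$ or $[\mathfrak g/G]$. They are elementary outside codimension two. The remaining bundles of trivial topological type form an irreducible divisor. This is true on $\mathbf P^1$, and pullback to the normalization is smooth with irreducible fibers. The divisor contains elementary bundles: take $\beta$ long, $x$ singular and the twist general.

By Lemma 2.1, the non-elementary locus therefore has codimension at least two in $\mathcal M_s$ for $s\in D$. Also $\bar X$ has canonical singularities, so outside a finite set it is locally smooth or the product of a Du Val singularity with $\mathbf C$. This gives the first assertion.

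Both sides of (2) are reflexive. They agree at elementary points by the description of $\operatorname{End}\mathcal E_x$, and these include all points of codimension one. ∎

From now on $\mathcal M$ denotes this smaller open set.

## 3. Families of cameral covers

Put $V_\eta=\bigoplus V_k\otimes\eta^k$ and $B=H^0(S,V_\eta)$. For $m$ large, we can prescribe the $2$-jets of $b\in B$ at any fixed number of points. A general $b$ gives a section $b:S\to\mathcal M$ with $b^*\mathcal O(1)=\eta$. It is transverse to the strata of the branch divisor and meets each of its components. Pulling back, we get a $G$-bundle $P_b$ on $\bar X$, hence on $X$, and a cameral cover $p:\tilde S_b\to S$ with at most Du Val singularities.

The general $\tilde S_b$ is irreducible. Indeed, the values of $b$ at two points are independent, so the fiber square of the universal cover over $B$ is irreducible. Let $B^\circ$ be a Zariski open set, to be shrunk as needed, over which all this holds and the covers form an equisingular family.

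Put $\mathcal T=b^*T_{\mathcal M/S}$, and write $\mathfrak c$ also for $b^*\mathfrak c$. There is an Euler sequence
$$0\to V'_\eta\to V_\eta\to\mathcal T\to0,\tag{3}$$
where $V'_\eta$ is an iterated extension of $\mathcal O_S$ and the $V'_k\otimes\eta^k$. Since $S$ is rational and $m$ is large, $\mathcal T$ has no higher cohomology and $B\to H^0(\mathcal T)$ is onto. Let $n=h^0(\mathcal T)$. By (1),
$$H^0(\mathfrak c)=H^1(\mathfrak c)=0,\qquad H^2(\mathfrak c)=H^0(\mathcal T)^*.$$

By (2), $\mathfrak c$ contains the sheaf of lattices $\Lambda_b=(p_*\mathbf Z\otimes\Lambda)^W$. Set
$$H_b=H^2(S,\Lambda_b\otimes\mathbf Q)=(H^2(\tilde S_b,\mathbf Q)\otimes\Lambda)^W,\qquad(\gamma,\gamma')=\frac1{|W|}\int_{\tilde S_b}\gamma\cdot\gamma'.$$
This is a polarized Hodge structure of weight two, with $H^{0,2}=H^2(\mathfrak c)$ and $H^{2,0}=H^0(\mathcal T)$. The form is negative definite on real $(1,1)$-classes. The other cohomology groups of $\Lambda_b\otimes\mathbf Q$ vanish, by Hodge theory and duality. The $H_b$ form a variation $H$ over $B^\circ$, and we write $\theta_{\dot b}:H^{i,j}\to H^{i-1,j+1}$ for its derivative in the direction $\dot b\in B$.

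The group $H^1(S,\mathfrak c/\Lambda_b)$ consists of the Hodge classes in $H^2(S,\Lambda_b)$. Up to finite groups it is the distinguished Prym of [1]. A Hodge class $\gamma$ is represented by a Čech cochain $\phi_{ij}$ in $\mathfrak c$ whose coboundary lies in $\Lambda_b$. Regluing $P_b$ by the automorphisms $\exp(2\pi i\phi_{ij})$ gives a $G$-bundle $P_{b,\gamma}$ with the same cameral cover.

**Proposition 3.1.** *Every $P=P_{b,\gamma}$ satisfies (b).*

*Proof.* We adapt the stability argument of [14]. On a general fiber, $\operatorname{ad}P$ is the sum of $\mathfrak t\otimes\mathcal O$ and pairwise distinct root bundles. A saturated subsheaf of fiber degree zero therefore restricts to the sum of a subspace of $\mathfrak t$ and some root bundles. The roots that occur form a $W$-invariant set, because $\tilde S_b$ is irreducible. Hence the adjoint sheaf of any proper parabolic reduction has fiber degree at most $-1$.

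Fix an ample class $\omega$. The numbers $c_1\cdot\omega^2$ and $c_1\cdot\omega\cdot\pi^*A$ are bounded above on subsheaves of $\operatorname{ad}P$. So $P$ is stable for $\omega+t\pi^*A$ when $t\gg0$, and it has a Hermitian Yang–Mills connection [15].

The complexified Lie algebra of the closure of the holonomy gives a holomorphic splitting $\operatorname{ad}P=\mathfrak h\oplus\mathfrak h'$. If $\mathfrak h=0$, then $\operatorname{ad}P$ is polystable on every smooth fiber, and has more than $r$ sections over a branch point. This contradicts Lemma 2.1.

On a general fiber, $\mathfrak h\cap\mathfrak t$ is the Lie algebra of a subtorus. It is thus locally constant, and so $W$-invariant. If a root occurs in $\mathfrak h$, so do its negative and its coroot. Since $\mathfrak h\ne0$, it follows that $\mathfrak t\subset\mathfrak h$. By semicontinuity $\mathfrak h$ accounts for all $r$ sections on every smooth fiber, and $\mathfrak h'$ has none. But a root bundle occurring in $\mathfrak h'$ would give it a section at a point of $\tilde S_b$ where that root bundle becomes trivial. So $\mathfrak h'=0$. ∎

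**Proposition 3.2.** *If the map $B\to H^{0,2}$, $\dot b\mapsto\theta_{\dot b}(\gamma)$, is onto, then $P=P_{b,\gamma}$ satisfies (a).*

*Proof.* Since $\bar X$ has rational singularities, we may compute there. Regluing acts trivially on $\mathfrak c$ and its dual, so the direct images of $\operatorname{ad}P$ are still $\mathfrak c$ and $\mathcal T$. Thus $H^0(\operatorname{ad}P)=0$ and $H^1(\operatorname{ad}P)\subset H^0(\mathcal T)$.

Take a first-order deformation of $P$, and any lift $\dot b\in B$ of its class. Over small Stein open sets of $S$, the deformation is isomorphic to $P_{b+\epsilon\dot b}$. Its gluing maps are $\exp(2\pi i\phi'_{ij})$, for lifts $\phi'_{ij}$ of $\phi_{ij}$ to $\mathfrak c_{b+\epsilon\dot b}$. The cocycle condition says that $\delta\phi'$ is the flat continuation of the integral cocycle $\delta\phi$. So $\gamma$ has zero image in $H^2(\mathfrak c_{b+\epsilon\dot b})$, that is, $\theta_{\dot b}(\gamma)=0$.

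The preimage of $H^1(\operatorname{ad}P)$ in $B$ has codimension $n-h^1(\operatorname{ad}P)$. We have just placed it in a subspace of codimension $n$, so $H^1=0$. Serre duality gives the rest. ∎

To compute $c_2$, choose a smooth projective model $X'$ of $X\times_S\tilde S_b$ on which the tautological Borel reduction of $P_b$ is defined everywhere. Let $c\in H^2(X',\Lambda_{\mathbf Q})$ be the class of the associated $T$-bundle. Then $c_2(P_b)$ pulls back to $-\frac12c\cdot c$. Regluing preserves the reduction and replaces $c$ by $c+\gamma$. Pushing forward,
$$c_2(P_{b,\gamma})=c_\eta-\lambda(\gamma)-\tfrac12(\gamma,\gamma)F,\qquad c_\eta:=c_2(P_b),\tag{4}$$
where $\lambda:H_b\to H^4(X,\mathbf Q)$ is linear. The map $\lambda$ is monodromy invariant, since $X'$ can be chosen in a family over $B^\circ$.

An isomorphism $P_{b,\gamma}\cong P_{b,\gamma'}$ respects the reductions, because the $T$-bundle on a general fiber has trivial stabilizer in $W$. It therefore forces $\gamma=\gamma'$ in $H_b$.

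## 4. Periods of cameral covers

**Proposition 4.1.** *For general $b$, the period map of $H$ has rank at least $n$, and no non-zero element of $H^{2,0}$ is killed by all the $\theta_{\dot b}$.*

We first translate this into a statement on $S$. Let $\Delta$ be the branch curve, and let $S^\circ$ be the complement of $\operatorname{Sing}\Delta$ and $\Delta\cap D$. Let $\mathcal N$ be the normal bundle of $\Delta$ in $S^\circ$. Taking components normal to the branch divisor of $\mathcal M$ gives surjections $\mathcal T\to\mathcal N$ and, through $db$, $T_S\to\mathcal N$. We denote both by a bar.

The kernel of the first consists of the vertical fields that lift to $\tilde{\mathcal M}$, so it is $\mathfrak c\otimes K_S$. Under the identification $\mathcal T=(p_*K_{\tilde S_b}\otimes\mathfrak t)^W$, this is also the sheaf of $2$-forms vanishing on the ramification curve $R$. Thus $\bar\tau$ is the restriction to $R$ of the $2$-form $\tau$.

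Over $S^\circ$ consider
$$0\to T_{\tilde S_b}\to p^*T_S\to p^*\mathcal N|_R\to0.$$
If $\dot b$ has image $\sigma\in H^0(\mathcal T)$, its Kodaira–Spencer class is, up to sign, the coboundary of $\bar\sigma$. Tensoring with $K_{\tilde S_b}\otimes\mathfrak t$ and taking invariant direct images gives
$$0\to\mathcal K\to T_S\otimes\mathcal T\to\mathcal N^2\to0,\qquad\mathcal K=(p_*\Omega^1_{\tilde S_b}\otimes\mathfrak t)^W.$$
So $\theta_{\dot b}(\tau)=0$ implies that $\bar\sigma\bar\tau$ lifts to a section of $T_S\otimes\mathcal T$ on $S^\circ$, hence on $S$. This condition is symmetric in $\sigma$ and $\tau$. Both parts of the proposition thus follow from:

$(*)$ *If $\sigma\in H^0(\mathcal T)$ and $\bar\sigma\bar\tau$ lifts for every $\tau\in H^0(\mathcal T)$, then $\sigma=0$.*

**Lemma 4.2.** *For any fixed line bundle $A'$ and $m\gg0$, $H^0(S^\circ,\mathcal K\otimes A')=0$.*

*Proof.* Extend $\mathcal K$ to $S$ using reflexive differentials, and put $\mathcal G=(p_*\Omega^{[1]}_{\tilde{\mathcal M}}\otimes\mathfrak t)^W$. By Lemma 2.2 and transversality, $\tilde{\mathcal M}$ is locally $\tilde S_b\times\mathbf C^r$. The conormal sequence therefore gives
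$$0\to\mathcal T^\vee\otimes\mathfrak c\to b^*\mathcal G\to\mathcal K\to0.$$
By (3), $\mathcal T^\vee\otimes\mathcal T^\vee$ has a right resolution whose first two terms are filtered by bundles involving negative powers of $\eta$. Hence $H^1(\mathcal T^\vee\otimes\mathfrak c\otimes A')=0$. It remains to show that $H^0(b^*\mathcal G\otimes A')=0$.

Take $s$ general, and put $Y=E_s\otimes\Lambda$. The bundle $\Omega^1_{\tilde{\mathcal M}}|_Y$ is an extension of $\Omega^1_Y$ by $\Omega^1_{S,s}\otimes\mathcal O_Y$. Since $dj\ne0$, no non-zero section of $\Omega^1_Y$ lifts. All sections are thus $W$-invariant, and $H^0(\mathcal G_s)=0$. Kodaira vanishing on $Y$ gives $H^i(\mathcal G_s(-k))=0$ for $k>0$ and $i<r$. As $K_{\mathcal M_s}=\mathcal O(-h)$, duality gives
$$H^i(\mathcal G_s^\vee(-k))=0\quad(i>0,\ k<h),\qquad H^r(\mathcal G_s^\vee(-h))=0.$$

A general point of $\mathcal M_s$ is cut out by $r$ equations $z_i=c_iz_0^{a_i}$, whose degrees add up to $h-1$. Their Koszul complex now shows that $\mathcal G_s^\vee(-1)$ is generated by global sections at that point. Clearing denominators on $S$, we embed $\mathcal G$ in a sum of copies of $\mathcal O(-1)\otimes A^k$, with $k$ independent of $m$. For general $b$, the torsion-free sheaf $b^*\mathcal G\otimes A'$ then embeds in a sum of copies of $\eta^{-1}\otimes A^k\otimes A'$, which has no sections. ∎

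*Proof of $(*)$.* We show that $\sigma$ moves the branch curve as a vector field on $S$ would, and then that this field is zero. The conclusions of the proposition are Zariski open. So we may take $b\in B^\circ$ close to a section with finitely many prescribed jets.

*Step 1.* Let $M=\eta^a\otimes L^{-d}$ be a summand of $V_\eta$, and $e:M\to\mathcal T$ the induced map. Call a line bundle $J$ *good* if, for every $u\in H^0(J)$, the product $u\bar\sigma\bar e$ lifts to a section $\xi_u$ of $T_S\otimes\mathcal T\otimes J\otimes M^{-1}$. By hypothesis $M$ is good.

Suppose that $J\otimes A'$ is good, that $A'$ is globally generated, and that $\mathcal K\otimes J\otimes A'^2\otimes M^{-1}$ has no sections. For $u\in H^0(J)$ and $w,w'\in H^0(A')$ we get $w'\xi_{uw}=w\xi_{uw'}$. The quotients $\xi_{uw}/w$ then glue, so $J$ is good.

Write $M=A^k\otimes M_0$, with $M_0$ globally generated and independent of $m$. Lemma 4.2, applied to $M_0$ and to $A$, lets us remove first $M_0$ and then the factors $A$ one at a time. So $\mathcal O_S$ is good: there is a map $\xi:M\to T_S\otimes\mathcal T$ with $\bar\xi=\bar\sigma\bar e$.

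*Step 2.* Order the summands by decreasing $a$, and then by increasing $d$. Given a component of the branch divisor in $\mathcal M$, let $M$ be the first summand for which $e$ is not tangent to it.

For simply laced $G$, this is the first summand of all. Indeed, the branch divisor in $\mathcal M_s$ is then irreducible, and a tangent $e$ would lift to a non-zero map from an ample line bundle to $T_Y$. So in every case the pair $(a,d)$ of $M$ occurs only once, and $a=6$ for $E_8$.

It follows that $H^1(T_S\otimes V'_\eta\otimes M^{-1})=0$, and $\xi$ lifts to $T_S\otimes V_\eta$. Its components in summands of smaller weight vanish, since $m$ is large. Those of the same weight and larger $d$ vanish too, since on a rational surface
$$H^0(T_S\otimes K_S^k)=H^0(\Omega^1_S\otimes K_S^{k-1})=0\qquad(k\ge1).$$
The earlier summands are tangent to the given component. So on the part of $\Delta$ lying over that component, $\bar\sigma=\bar v$ for some $v\in H^0(T_S)$.

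*Step 3.* The field $v$ is the same for all components. It is enough to compare a component belonging to long roots with one belonging to short roots. They meet along a stratum of type $B_2$ or $G_2$, where the branch divisor consists of two smooth tangent sheets. Where $b$ crosses this stratum, the difference of the two fields is tangent to $\Delta$. By prescribing $1$-jets of $b$, we can place such crossings at any finite set of points of $S\setminus D$, with arbitrary tangent directions. Since $H^0(T_S)$ is finite dimensional, finitely many such conditions force the difference to vanish. This remains true for nearby $b$.

*Step 4.* The field $v$ is tangent to $D$. For $s$ general in a component of $D$, the fiber $\mathcal M_s$ is complete, so by (F2) it contains bundles which are non-trivial on the normalization. We may arrange that $b$ crosses this locus transversally at many general points of each component of $D$. It suffices to prove tangency at these points.

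At such a point use the elementary model, with coordinates $(u,t)$ on $S$ in which $D=\{t=0\}$. The roots $x_i$ of $x^3+fx+g$ are holomorphic in $u$ and $t^{1/6}$. Two of them collide, and $x_1-x_2$ is $t^\mu$ times a unit for some $\mu>0$. The section $b$ gives a function $x(u,t)$. By transversality, the branch $x=x_i$ of $\Delta$ has the form $u=u_i(t)$, with $u_1-u_2=O(t^\mu)$.

Let $w$ be the $x$-component of $db(v)-\sigma$, a holomorphic function on $S$. The equation $\bar\sigma=\bar v$ says that $w=v(x_i)$ on the $i$-th branch. Suppose $v$ is transverse to $D$. Then $v(x_1-x_2)$ has exact order $t^{\mu-1}$, while $\partial_uv(x_2)=O(t^{-5/6})$. So $w(u_1,t)-w(u_2,t)$ has exact order $t^{\mu-1}$. But it is $O(t^\mu)$ because $w$ is holomorphic, a contradiction.

*Step 5.* If $v\ne0$, a subgroup $\mathbf G_a$ or $\mathbf G_m$ of the linear group $\operatorname{Aut}^0S$ preserves $D$. Over the normalized closure of a general orbit, $X$ induces an elliptic surface with at most two singular fibers. Such a surface is rational or ruled, so $X$ would be uniruled. Hence $v=0$. Then $\bar\sigma=0$, and $\sigma\in H^0(\mathfrak c\otimes K_S)$, which vanishes by (1) and (3). ∎

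## 5. Monodromy and the generic Prym

Write $H=H^{\rm fix}\oplus H^{\rm van}$, where $H^{\rm fix}$ is the monodromy invariant part and $H^{\rm van}$ is its orthogonal complement. Let $\nu$ be the rank of $H^{\rm van}$. The fixed part is a constant sub-Hodge structure, so $\theta$ kills it. By Proposition 4.1, $H^{\rm fix}$ has type $(1,1)$, the monodromy is infinite, and $\nu>2n$.

**Proposition 5.1.** *The Zariski closure of the monodromy contains $SO(H^{\rm van})$. The rank of $H^{\rm fix}$ is $\rho+\kappa$, where $\rho$ is the Mordell–Weil rank, and $\kappa$ is $1$ in type $A$ and $0$ otherwise.*

*Proof.* Spread everything out and specialize to a finite field of large characteristic. By generic base change, this preserves the dimensions of the monodromy invariants in the first four tensor powers of $H^{\rm van}$ and of $H$. We let $\mathbf F_q$ run through the extensions of this field.

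Let $\chi$ be the trace function of $(p_*\mathbf Q_\ell\otimes\Lambda)^W$ on the total space of $V_\eta$, extended by zero outside the preimage of $\mathcal M$. It is real and bounded by $r$. Put
$$\Sigma(b)=\sum_{s\in S(\mathbf F_q)}\chi(b(s)).$$
For $b\in B^\circ$, this is the trace of Frobenius on $H_b$.

Choose $b$ uniformly in $B(\mathbf F_q)$. Any four of the summands are independent. For $s\notin D$, the cover of $\mathcal M_s$ is geometrically irreducible and $\mathfrak t$ is an irreducible representation. By Chebotarev's theorem, the summand at $s$ has mean $O(q^{-1/2})$ and variance $1+O(q^{-1/2})$, uniformly in $s$. If $\mu_q$ denotes the mean of $\Sigma$, then
$$\mathbf E(\Sigma-\mu_q)^2=(1+o(1))q^2,\qquad\mathbf E(\Sigma-\mu_q)^4=(3+o(1))q^4.$$

The complement of $B^\circ$ has probability $O(1/q)$. By Cauchy–Schwarz, it contributes $O(q^{1/2})$ to the first centered moment and $O(q^{3/2})$ to the second. By Deligne's estimates [16], the trace on $H^{\rm van}$ has average $O(q^{1/2})$ over $B^\circ$. Therefore
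$$\operatorname{Tr}(\mathrm{Frob}\mid H^{\rm fix})=\mu_q+O(q^{1/2}),\tag{5}$$
and $q^{-1}\operatorname{Tr}(\mathrm{Frob}\mid H_b^{\rm van})$ has second moment $1+o(1)$ and fourth moment at most $3+o(1)$.

Again by [16], the upper limits of these moments are the dimensions of the invariants in the second and fourth tensor powers. Larsen's alternative [6] states that a reductive subgroup of $O_\nu$, $\nu\ge3$, with only three independent invariants in the fourth tensor power is finite or contains $SO_\nu$. This proves the first assertion.

For the second, we compute $\mu_q$. For $s\notin D$, the mean of the summand is $(q-1)q^{-r-1}$ times the alternating trace of Frobenius on $(H^*(E_s\otimes\Lambda)\otimes\Lambda)^W$. This cohomology vanishes in degree $2r$, and is $H^1(E_s)(1-r)$ in degree $2r-1$. We have $(\wedge^2\mathfrak t\otimes\mathfrak t)^W=0$, so $(\mathfrak t^{\otimes3})^W$ is the space of invariant cubics, of dimension $\kappa$. Thus in degree $2r-2$ we get $\mathbf Q_\ell(1-r)^\kappa$. Writing $\#E_s(\mathbf F_q)=q+1-t_s$, the mean is
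$$(\kappa-t_s)/q+O(q^{-3/2}).$$
For all but finitely many $s\in D$, the mean is $O(q^{-1/2})$ by (F2).

Now compare $\#X(\mathbf F_q)=q^3+b_2(X)q^2+O(q^{3/2})$ with the count fiber by fiber. If $D$ has $k$ components and $\pi^{-1}D$ has $k'$, we find
$$-\sum_{s\notin D}t_s=\big(b_2(X)-b_2(S)-1-k'+k\big)q^2+O(q^{3/2}).$$
The coefficient is $\rho$, by the Shioda–Tate–Wazir formula [17]. So $\mu_q=(\rho+\kappa)q+O(q^{1/2})$, and (5) gives the rank. ∎

For very general $b$, every Hodge class in $H_b$ has finite monodromy orbit, and hence lies in $H^{\rm fix}$. This proves Theorem 2.

## 6. Construction of rigid bundles

We now work with the variation $H^{\rm van}$. The compact dual $\check{\mathcal D}$ of its period domain is the Grassmannian of isotropic $n$-planes. The Ax–Schanuel theorem [7, Theorem 1.1] concerns the intersection of the graph of the period map with an algebraic subvariety of $B^\circ\times\check{\mathcal D}$. It states that a component of larger than expected dimension projects into a proper weak Mumford–Tate subvariety of $B^\circ$.

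Such a subvariety is the preimage of an orbit of a normal subgroup of a Mumford–Tate group. If it contains a very general point, that Mumford–Tate group is the generic one. Its derived group is the simple group $SO(H^{\rm van})$, by Proposition 5.1. So the subvariety is a fiber of the period map.

Take $b\in\Omega$ very general, and a non-zero real $(1,1)$-class $\gamma\in H_b^{\rm van}$. The planes orthogonal to $\gamma$ form a subvariety of codimension $n$ in $\check{\mathcal D}$. The fiber of the period map through $b$ has codimension at least $n$, by Proposition 4.1. Hence the locus near $b$ where $\gamma$ stays in $F^1H^{\rm van}$ has codimension exactly $n$.

Trivialize $H^{\rm van}$ near $b$, and consider the projection of the total space of $F^1H^{\rm van}$ to $H^{\rm van}_{\mathbf C}$. Its fiber through $(b,\gamma)$ has the expected dimension. The projection is therefore open there, and submersive at some nearby point $(b',\gamma')$. This says that
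$$B\to H^{0,2}_{b'},\qquad\dot b\mapsto\theta_{\dot b}(\gamma')\tag{6}$$
is onto. Surjectivity is a Zariski open condition on the $(1,1)$-part of $\gamma'$, so we may take $\gamma'$ real of type $(1,1)$.

Choose a small $n$-dimensional slice in $\Omega$ through $b'$, transverse to the kernels of (6) and of $B\to H^0(\mathcal T)$. Over this slice, the real $(1,1)$-classes map to $H^{\rm van}_{\mathbf R}$ by a local diffeomorphism at $(b',\gamma')$. So there is an open cone $\mathcal C\subset H^{\rm van}_{\mathbf R}$ of classes of negative square, each of which has type $(1,1)$ at a point $b(\gamma)$ of the slice where (6) is onto.

For every integral $\gamma\in\mathcal C$, the bundle $P_{b(\gamma),\gamma}$ satisfies (a), (b) and (d), by Propositions 3.1 and 3.2. The invariant map $\lambda$ in (4) vanishes on $H^{\rm van}$, so (c) holds with $N=-\frac12(\gamma,\gamma)$.

These bundles are pairwise non-isomorphic. Restriction to finitely many general fibers immerses the slice in a product of moduli spaces of $G$-bundles on elliptic curves, and embeds it once the slice is small. So the bundle determines $b(\gamma)$, and then $\gamma$ by the end of section 3.

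It remains to count the integral points of $\mathcal C$ with given $N$. We first exclude congruence obstructions. Let $\beta$ be a long root, and choose $\mu\in\Lambda$ with $\beta(\mu)=1$, or $\beta(\mu)=2$ in type $C_r$. By prescribing $2$-jets, find a section whose branch curve has five nodes, at which the section is tangent to a smooth sheet of the branch divisor belonging to $\beta$.

For a nearby $b\in B^\circ$, the cover over a ball around each node is induced from a double cover. This double cover contains an anti-invariant vanishing sphere $\delta$ with $\delta^2=-2$. Sending the two sheets to $\mu$ and $s_\beta\mu$ maps the direct image of $\mathbf Z$ to $\Lambda_b$. It takes $\delta$ to a compactly supported integral class, which is rationally $\beta(\mu)\,\delta\otimes\beta^\vee$ on the double cover. We obtain five orthogonal classes with
$$-\tfrac12(\gamma_i,\gamma_i)=\beta(\mu)^2=:d\in\{1,4\}.$$
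Local monodromy reverses the sign of each, so they lie in $H^{\rm van}$.

The integral classes in $H^{\rm van}$ thus contain a lattice of finite index on which $-(\gamma,\gamma)/2d$ is the orthogonal sum of $x_1^2+\dots+x_5^2$ and another integral form. This form represents every positive integer with $x_1=1$. By Hensel's lemma, its local density at each bad prime is bounded below independently of the integer represented. Since $\nu\ge5$, so is the whole singular series.

For a non-degenerate integral form in $\nu\ge5$ variables, the number of representations of $k$, counted with a smooth weight dilated by $\sqrt k$, is the singular integral times the singular series times $k^{\nu/2-1}$, up to $o(k^{\nu/2-1})$ [18, Theorem 4]. Take a non-negative weight supported in $\mathcal C$ and positive at a point where the form equals $1$. We get at least $cN^{\nu/2-1}$ classes for every large $N$ divisible by $d$. This proves Theorem 1.

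Finally, (1), (3) and Grothendieck–Riemann–Roch show that $\pi_*c_\eta$ is $c_1(\eta)$ plus a fixed multiple of $c_1(L)$. When $\operatorname{Pic}X$ is generated by the section and $\operatorname{Pic}S$, the kernel of $\pi_*$ on $H^4(X,\mathbf Z)$ modulo torsion is $\mathbf ZF$. This gives the statement on topological $E_8$-bundles made in the introduction.

**Remark 1.** We reglue using the coroot lattice, so $P_{b,\gamma}$ lifts to the simply connected group whenever $P_b$ does. Since $H^2(\operatorname{ad}P)=0$, each of our rigid bundles extends to all small deformations of $X$. They have no moduli of their own, but they fix none of the moduli of $X$.

**Remark 2.** The theorem is asymptotic in $m$ and $N$, and the polarization in (b) may depend on the bundle. Anomaly cancellation in the heterotic string bounds $c_2(P)$ by $c_2(X)$. The argument does not decide how many rigid bundles lie within that bound.
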